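# Ozsváth–Szabó's crossing bimodules are Rouquier complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an action of Soergel bimodules, over $\mathbb Z$, on Ozsváth–Szabó's bordered algebras $\mathcal B(m,k)$ for all $0\le k\le m$. We prove that the Ozsváth–Szabó crossing bimodules are homotopy equivalent to the mod 2 Rouquier complexes of this action, and we extend this to arbitrary orientations of the strands. On a central quotient, the action becomes Sartori's Hecke action on subquotients of category $\mathcal O$. The case $k=1$ of the quotient statement is Manion's comparison with the Khovanov–Seidel bimodules.

## 1. Introduction

Fix $m\ge2$ and $0\le k\le m$. Ozsváth and Szabó [OS] define dg algebras $\mathcal B(m,k,\mathcal S)$, where $\mathcal S\subset\{1,\dots,m\}$ records orientations. To crossings they associate DA bimodules $\mathcal P^i_{\mathcal S}$ and $\mathcal N^i_{\mathcal S}$, with coefficients in $\mathbb F_2$. We omit $\mathcal S$ when it is empty.

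Write $\mathcal B=\mathcal B(m,k)$ for the integral form of the algebra and $\mathcal B_l$ for its left truncation (called $\mathcal C_l$ in [M1]). Let
$$\pi:\mathcal B_l\to\mathcal A:=\mathcal B_l/(e_1,\dots,e_k)$$
be the quotient by the elementary symmetric polynomials in the central elements $U_1,\dots,U_m$.

### Previous results

* Manion [M1] treated $k=1$, $\mathcal S=\emptyset$. He showed that $\mathcal A\otimes\mathbb F_2$ is the Khovanov–Seidel algebra [KS]. He also showed that the two families of crossing bimodules agree after induction and restriction along $\pi$.
* Lauda and Manion [LM] extended the statement about algebras to all $k$: the algebra $\mathcal A\otimes\mathbb C$ is Sartori's algebra [Sa1, Sa2]. They left open the problem of relating the bordered bimodules to Sartori's Hecke action [LM, §1.4.4].
* Alishahi and Dowlin [AD] expressed the truncated crossing bimodules with $\mathcal S=\emptyset$ as cones of maps between the identity and a singular-crossing bimodule.
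* For **two strands**, in characteristic 2, Manion [M2] constructed a Soergel action over a derived equivalent algebra. He matched its Rouquier complexes with the truncated Ozsváth–Szabó bimodules and deduced functoriality for two-strand braid cobordisms.
* Chang and Manion [CM] proved that the two-strand crossing bimodules commute with the categorified $\mathfrak{gl}(1|1)$ generator, and expected the same for all $m$.

### New results

Let $R=\mathbb Z[U_1,\dots,U_m]$ with $\deg U_j=2$, let $s_i=(i,i+1)$, and let $B_i=R\otimes_{R^{s_i}}R$. Let $\mathrm{SBim}$ be the category of graded $R$-bimodules generated by $R$ and the $B_i$ under tensor products, sums, shifts and summands. The Rouquier complexes are
$$F_i=[B_i\xrightarrow{\mu}R],\qquad F_i^{-1}=[R\xrightarrow{\Delta}B_i\langle-2\rangle].$$
Here $R$ is in homological degree 0, $\mu$ is multiplication, and $\Delta(1)=U_i\otimes1-1\otimes U_{i+1}$. Differentials lower homological degree. Up to homotopy, these complexes are mutually inverse and satisfy the braid relations ([Ro]; over $\mathbb Z$ see [KT, §3.3] and [EK]).

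**Theorem A.** There is an additive graded monoidal functor $\Theta$ from $\mathrm{SBim}$ to graded $\mathcal B$-bimodules that are finitely generated and projective on the left. It induces such functors $\Theta_l$ for $\mathcal B_l$ and $\overline\Theta$ for $\mathcal A$.

**Theorem B.** Over $\mathbb F_2$ there are homotopy equivalences of DA bimodules over $(\mathcal B,\mathcal B)$
$$\mathcal P^i\simeq\Theta(F_i),\qquad \mathcal N^i\simeq\Theta(F_i^{-1}).$$
More generally, for every $\mathcal S$ we have $\mathcal P^i_{\mathcal S}\simeq\Theta(F_i)_{\mathcal S}$ and $\mathcal N^i_{\mathcal S}\simeq\Theta(F_i^{-1})_{\mathcal S}$. The right-hand sides are the Koszul extensions defined in §5.3, which are strict dg bimodules.

**Theorem C.**

1. $\overline\Theta\otimes\mathbb C$ is Sartori's Hecke action by translation functors.
2. Over $\mathbb F_2$, for every $k$,
$${}^\pi\mathrm{Induct}\,\mathcal P^i_l\simeq\mathrm{Rest}_\pi\overline\Theta(F_i),\qquad {}^\pi\mathrm{Induct}\,\mathcal N^i_l\simeq\mathrm{Rest}_\pi\overline\Theta(F_i^{-1}).$$
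3. For $k=1$, the complexes $\overline\Theta(F_i^{\pm1})\otimes\mathbb F_2$ are homotopy equivalent to the Khovanov–Seidel complexes.

Thus the main theorem of [M1] is the case $k=1$ of Theorem C, and Theorem C gives the relationship asked for in [LM]. Theorem B is stronger than the result of [M1] even for $k=1$, since it involves no quotient, induction or restriction.

**Corollary D.** For every $m$, the Ozsváth–Szabó braid bimodules with $\mathcal S=\emptyset$ are functorial under braid cobordisms. Up to homotopy they commute with the $\mathfrak{gl}(1|1)$ bimodule $\mathbf F$ of §7, which lowers $k$ to $k-1$ for $1\le k\le m$.

All equivalences preserve the homological grading specified in §5.1 and the total internal grading. We make no claim about the Alexander multigrading, which $B_i$ does not carry.

The proof realizes $\mathcal B$ as the endomorphism ring of explicit cyclic modules over a polynomial ring, modulo an ideal of morphisms defined by localization. Soergel bimodules preserve this ideal. A rigidity argument then identifies the crossing bimodules without using the formulas for their higher actions.

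## 2. The algebra

Put $n=m-k$. A *state* is a $k$-element subset $x\subset\{0,\dots,m\}$. For $0\le j\le m+1$ set
$$v_j(x)=|x\cap\{j,\dots,m\}|,\qquad d_j(x)=v_j(x)+j-k.$$
Thus $d_j(x)$ counts the elements of $\{0,\dots,j-1\}\setminus x$.

Let $\mathcal B_0$ be the free $R$-module on symbols $f_{x,y}$, with product $f_{x,y}f_{y,z}=U^gf_{x,z}$, where
$$2g_j=|v_j(x)-v_j(y)|+|v_j(y)-v_j(z)|-|v_j(x)-v_j(z)|.$$
All other products of the symbols vanish. Put $I_x=f_{x,x}$. The *weight* of $U^af_{x,y}$ has $j$-th entry $a_j+\frac12|v_j(x)-v_j(y)|$. Its *internal degree* is twice the sum of these entries.

Let $\mathsf R_j$ be the sum of the $f_{x,y}$ for which $y$ is obtained from $x$ by replacing $j-1$ with $j$. Let $\mathsf L_j$ be the sum of the corresponding $f_{y,x}$. Then $\mathcal B$ is the quotient of $\mathcal B_0$ by the relations
$$\mathsf R_j\mathsf R_{j+1}=\mathsf L_{j+1}\mathsf L_j=0,\qquad U_jI_x=0\ \text{ if } j-1,j\notin x.$$
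A *left state* is one with $m\notin x$, and $\mathcal B_l$ is the idempotent truncation to left states.

For $1\le r\le n$, put $G_r(x)=\{j:d_j(x)=r\}$ and $G_r(x,y)=G_r(x)\cap G_r(y)$. Proposition 3.7 of [OS] says that
$$I_x\mathcal BI_y=\Big(R\Big/\big(\textstyle\prod_{j\in G_r(x,y)}U_j:1\le r\le n\big)\Big)f_{x,y},\tag{1}$$
where an empty product is 1.

To translate from the language of [OS], write states in increasing order. We have $x_t\ge y_t+2$ for some $t$ exactly when $d_{j+1}(x)\ge d_j(y)+2$ for some $j$. This happens exactly when some $G_r(x)$ lies entirely to the left of $G_r(y)$. So $x$ and $y$ are "far" exactly when some $G_r(x,y)$ is empty. Otherwise the $G_r(x,y)$ are their "generating intervals". The defining ideal of $\mathcal B$ is spanned by elements $U^af_{x,y}$, so (1) holds over $\mathbb Z$ as well as over $\mathbb F_2$.

## 3. A family of cyclic modules

The modules in this section are equivariant integral versions of Sartori's modules. Lemmas 1 and 2 deform results of [Sa2, §2].

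Let $\tilde R=R[U_{m+1}]$, and let $e_b^j=e_b(U_{j+1},\dots,U_{m+1})$ for $0\le j\le m+1$. Then
$$e_b^{j-1}=e_b^j+U_je_{b-1}^j.\tag{2}$$
Call a sequence $v=(v_0,\dots,v_{m+1})$ of nonnegative integers *admissible* if
$$v_0=k,\qquad v_{m+1}=0,\qquad v_{j-1}\le v_j+1\ \text{ for all }j.$$
The sequences $v(x)$, which we call *state sequences*, are precisely the nonincreasing admissible sequences. For admissible $v$ define
$$\mathfrak a(v)=(e_b^j:\ 0\le j\le m+1,\ b>v_j),\qquad M(v)=\tilde R/\mathfrak a(v).$$
Place the generator of $M(v)$ in degree $-|v|$, where $|v|=\sum_{j\ge1}v_j$. Put $M_x=M(v(x))$. We write $\mathbf 1_j$ for the $j$-th unit vector.

Let $\Lambda=\mathbb Z[\varepsilon_1,\dots,\varepsilon_k]$ act on $M(v)$ by $\varepsilon_b\mapsto e_b^0$.

**Lemma 1.** $M(v)$ is free over $\Lambda$ with basis $\{U^a:0\le a_j\le v_j\}$. Moreover $\operatorname{Hom}_\Lambda(M(v),\Lambda)\cong M(v)$ as ungraded $M(v)$-modules.

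*Proof.* Define $g_b^j\in\Lambda[U_1,\dots,U_{m+1}]$ by
$$\sum_bg_b^jt^b=\frac{1+\varepsilon_1t+\dots+\varepsilon_kt^k}{\prod_{l\le j}(1+U_lt)}.$$
These elements satisfy (2), and $g_b^0=0$ for $b>k$. Let $\mathfrak b=(g^j_{v_j+1}:1\le j\le m+1)$.

If $b\ge v_j+2$, then $b>v_{j-1}$ and $g_b^j=g_b^{j-1}-U_jg_{b-1}^j$. By induction on $j$ and $b$, the ideal $\mathfrak b$ therefore contains every $g_b^j$ with $b>v_j$. Taking $j=m+1$ gives
$$1+\sum_b\varepsilon_bt^b\equiv\prod_l(1+U_lt)\pmod{\mathfrak b}.$$
Hence $g_b^j\equiv e_b^j$ for all $b$ and $j$, and
$$M(v)\cong\Lambda[U_1,\dots,U_{m+1}]/\mathfrak b.\tag{3}$$

Up to sign, $g^j_{v_j+1}$ is monic of degree $v_j+1$ in $U_j$, with coefficients in $\Lambda[U_1,\dots,U_{j-1}]$. So $M(v)$ is obtained from $\Lambda$ by successively adjoining roots of monic polynomials. Each such extension is free on the powers of the root and is a Frobenius extension. Both claims follow. ∎

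**Lemma 2.** The $\tilde R$-module $\operatorname{Hom}_{\tilde R}(M_x,M_y)$ is generated by the map
$$\varphi_{x,y}:1\mapsto U^{(v(y)-v(x))_+},$$
where $(\cdot)_+$ is the entrywise positive part. We have $\deg\varphi_{x,y}=\deg f_{x,y}$ and $\varphi_{y,z}\circ\varphi_{x,y}=U^g\varphi_{x,z}$, with $g$ as in §2.

*Proof.* We first show that $U^{w-u}\mathfrak a(u)\subset\mathfrak a(w)$ for admissible $u\le w$. If $u\ne w$, take the largest $j$ with $u_j<w_j$. Then $u+\mathbf 1_j$ is admissible, since $u_j+1\le w_j\le w_{j+1}+1=u_{j+1}+1$. The only listed generator of $\mathfrak a(u)$ that is not listed for $\mathfrak a(u+\mathbf 1_j)$ is $e^j_{u_j+1}$, and
$$U_je^j_{u_j+1}=e^{j-1}_{u_j+2}-e^j_{u_j+2}\in\mathfrak a(u+\mathbf 1_j).$$
The claim follows by induction.

Now let $w=v(y)$ and $u=\min(v(x),v(y))$. Then $u$ is admissible and $\mathfrak a(u)=\mathfrak a(v(x))+\mathfrak a(w)$. So $\operatorname{Hom}(M_x,M_y)$ is the annihilator $K$ of $\mathfrak a(u)$ in $M(w)$. By Lemma 1,
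$$K=\operatorname{Hom}_{M(w)}(M(u),M(w))\cong\operatorname{Hom}_\Lambda(M(u),\Lambda),$$
so $K$ has the same $\Lambda$-rank as $M(u)$.

Multiplication by $U^{w-u}$ maps $M(u)$ into $K$. It sends the basis of $M(u)$ injectively into the basis of $M(w)$. The quotient of $K$ by its image is thus a torsion submodule of a free $\Lambda$-module, and so is zero. This proves the first assertion. The others follow from $a_+=(|a|+a)/2$. ∎

Fix $1\le i<m$ and write $s=s_i$. For an $\tilde R$-module $N$ we have $B_i\otimes_RN=\tilde R\otimes_{\tilde R^s}N$. If $i\notin x$, let $x^W$ and $x^E$ be the states obtained by replacing $i-1$, respectively $i+1$, with $i$. Each is defined only when the replaced element lies in $x$.

**Lemma 3.** Let $v=v(x)$. The maps $1\mapsto1\otimes1$ and $1\mapsto1\otimes U_{i+1}$ give isomorphisms
$$M_x\oplus M_x\langle2\rangle\cong B_i\otimes M_x\qquad(i\in x),$$
$$M(v+\mathbf 1_i)\langle1\rangle\oplus M(v-\mathbf 1_{i+1})\langle1\rangle\cong B_i\otimes M_x\qquad(i\notin x).$$
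In the second line, the second summand is omitted if $v_{i+1}=0$, and the sequences that occur are admissible. The first is a state sequence exactly when $i-1\in x$, and is then $v(x^W)$. The second is a state sequence exactly when $i+1\in x$, and is then $v(x^E)$.

*Proof.* The polynomials $e_b^j$ with $j\ne i$ are $s$-invariant. Let $K$ be the quotient of $\tilde R^s$ by those with $b>v_j$. Put $c=v_{i+1}$, $a=e_c^{i+1}$ and $q=U_{i+1}$. In $\tilde R\otimes_{\tilde R^s}K=K\oplus Kq$, formula (2) gives
$$e_b^i=0\quad(b\ge c+2),\qquad e^i_{c+1}=qa,\qquad e^{i-1}_{c+2}=U_iqa.$$

If $i\in x$, then $v_i=c+1$. So $M_x=\tilde R\otimes K$, which is $K\oplus Kq$ over $\tilde R^s$. Inducing to $\tilde R$ gives the first isomorphism.

If $i\notin x$, then $v_i=c$ and $M_x=(\tilde R\otimes K)/(qa)$. Since $v_{i-1}\le c+1$, we have $U_iqa=0$. As $\{1,U_i\}$ is a basis of $\tilde R$ over $\tilde R^s$, the ideal $(qa)$ equals $Kaq$. Thus
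$$M_x=K\oplus(K/a)q\quad\text{over }\tilde R^s.$$
The displayed formulas also give $\tilde R\otimes K=M(v+\mathbf 1_i)$ and $\tilde R\otimes(K/a)=M(v-\mathbf 1_{i+1})$. If $c=0$, then $a=1$ and the latter module is zero. This proves the second isomorphism. The assertions about the sequences follow directly from their definitions. ∎

## 4. The Soergel action

For an $n$-element subset $J\subset\{1,\dots,m\}$, let $\mathfrak p=\mathfrak p_J$ be the prime ideal of $\tilde R$ generated by $U_{m+1}$ and the $U_a$ with $a\in J$. Let $\kappa$ be its residue field. Define an additive functor on $\tilde R$-modules by
$$\Phi_J(N)=\operatorname{im}\big(\{z\in N_{\mathfrak p}:\mathfrak pz=0\}\longrightarrow N_{\mathfrak p}/\mathfrak pN_{\mathfrak p}\big).$$
Call a homogeneous map *negligible* if every $\Phi_J$ kills it. Let $\mathcal Q$ be the category of finitely generated graded $\tilde R$-modules modulo negligible maps. We write $\operatorname{Hom}_{\mathcal Q}$ for the sum of the morphism groups of all degrees.

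For admissible $v$, put $d_j=v_j+j-k$ and $G_r(v)=\{j:d_j=r\}$. The sequence $d$ is nondecreasing and runs from $0$ to $n+1$.

**Lemma 4.** Let $J=\{a_1<\dots<a_n\}$. If $a_r\in G_r(v)$ for all $r$, then $\Phi_J(M(v))=M(v)_{\mathfrak p}=\kappa$. Otherwise $\Phi_J(M(v))=0$. In particular, $M(v)$ is zero in $\mathcal Q$ unless $v$ is a state sequence.

*Proof.* The module $M(v)_{\mathfrak p}$ is cyclic over a local ring. So $\Phi_J(M(v))\ne0$ exactly when $\mathfrak a(v)_{\mathfrak p}=\mathfrak p\tilde R_{\mathfrak p}$.

Put $a_0=0$ and $a_{n+1}=m+1$, and suppose $a_r\le j<a_{r+1}$. The relations of index $j$ say that $\prod_{l>j}(1+U_lt)$ has degree at most $v_j$. Exactly $k-j+r$ of its factors have $U_l$ invertible at $\mathfrak p$. Multiplying by such a factor raises the degree of a nonzero polynomial by exactly one. After localization, these relations are therefore equivalent to
$$e_b(U_{a_{r+1}},\dots,U_{a_{n+1}})=0\qquad(b>d_j-r).$$
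Since $d$ is nondecreasing, the relations for $j=a_r$ imply the others in this range. Hence
$$\mathfrak a(v)_{\mathfrak p}=\big(e_b(U_{a_{r+1}},\dots,U_{a_{n+1}}):\ 0\le r\le n,\ b>d_{a_r}-r\big).$$

If some $d_{a_r}<r$, this is the unit ideal. Otherwise, the generators with $b\ge2$ lie in $\mathfrak p^2$, and the $n+1$ possible generators with $b=1$ form a minimal generating set of $\mathfrak p$. So the ideal is $\mathfrak p\tilde R_{\mathfrak p}$ exactly when all of the latter occur, that is, when $d_{a_r}=r$ for all $r$.

Finally, if $v$ is not a state sequence, then $d$ has a jump of size at least 2. So some $G_r(v)$ with $1\le r\le n$ is empty, and every $\Phi_J(M(v))$ vanishes. ∎

Let $M=\bigoplus_xM_x$.

**Proposition 5.** The assignment $f_{x,y}\mapsto\varphi_{x,y}$ defines an isomorphism of graded $R$-algebras $\mathcal B\cong\operatorname{End}_{\mathcal Q}(M)^{\mathrm{op}}$.

*Proof.* By Lemma 2, every map $M_x\to M_y$ has the form $p\,\varphi_{x,y}$ with $p\in\tilde R$. By Lemma 4, $\Phi_J$ kills it unless $a_r\in G_r(x,y)$ for all $r$.

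For such $J$ we have $v_a(x)=v_a(y)$ for all $a\in J\cup\{m+1\}$. So the monomial defining $\varphi_{x,y}$ is a unit at $\mathfrak p_J$, and $\Phi_J(p\,\varphi_{x,y})=0$ exactly when $p\in\mathfrak p_J$.

The sets $G_r(x,y)$ are disjoint, so the intersection of these primes is
$$\big(U_{m+1},\ \textstyle\prod_{j\in G_r(x,y)}U_j:1\le r\le n\big).$$
Comparing with (1) gives $\operatorname{Hom}_{\mathcal Q}(M_x,M_y)\cong I_x\mathcal BI_y$. Products and degrees agree by Lemma 2. ∎

**Lemma 6.** The functor $B_i\otimes_R-$ preserves negligible maps.

*Proof.* Suppose first that $\{i,i+1\}\not\subset J$. Let ${}^sN$ be $N$ with the action twisted by $s$. Consider the natural map
$$\tilde R\otimes_{\tilde R^s}N\to N\oplus{}^sN,\qquad p\otimes z\mapsto(pz,\ s(p)z).$$
It sends $1\otimes z+U_i\otimes z'$ to $(z+U_iz',\,z+U_{i+1}z')$. So it becomes an isomorphism after inverting $U_i-U_{i+1}$, which is not in $\mathfrak p_J$. Thus $\Phi_J(B_i\otimes N)\cong\Phi_J(N)\oplus\Phi_{sJ}(N)$ as abelian groups, naturally in $N$.

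Now suppose $i,i+1\in J$. Then $\mathfrak p$ is $s$-invariant, and $(B_i\otimes N)_{\mathfrak p}=\tilde R\otimes_{\tilde R^s}N_{\mathfrak p}$. For $\zeta=1\otimes z+U_i\otimes z'$ we compute
$$U_i\zeta=U_i\otimes\big(z+(U_i+U_{i+1})z'\big)-1\otimes U_iU_{i+1}z'.$$
If this vanishes, then $z=-(U_i+U_{i+1})z'$. Hence $\zeta=-U_{i+1}\otimes z'$, which lies in $\mathfrak p(B_i\otimes N)_{\mathfrak p}$. So $\Phi_J(B_i\otimes N)=0$ for every $N$. ∎

**Proof of Theorem A.** Let $Z$ be a tensor product of bimodules $B_i$. By Lemma 6, $Z\otimes_R-$ acts on $\mathcal Q$, and bimodule maps induce natural transformations. By Lemmas 3 and 4, it preserves the full subcategory $\mathcal M\subset\mathcal Q$ of objects isomorphic to finite sums of shifts of the $M_x$. Define
$$\Theta(Z)=\operatorname{Hom}_{\mathcal Q}(M,Z\otimes M).$$
By Proposition 5 this is a $\mathcal B$-bimodule. The left action is precomposition, and $b$ acts on the right by postcomposition with $\mathrm{id}_Z\otimes b$. Since $\operatorname{Hom}_{\mathcal Q}(M,M_x)=\mathcal BI_x$, it is finitely generated and projective on the left.

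The natural map
$$\Theta(Z)\otimes_{\mathcal B}\operatorname{Hom}_{\mathcal Q}(M,N)\to\operatorname{Hom}_{\mathcal Q}(M,Z\otimes N),\qquad g\otimes h\mapsto(\mathrm{id}_Z\otimes h)\circ g,$$
is an isomorphism for $N=M$, and hence for all $N\in\mathcal M$. Taking $N=Z'\otimes M$ gives $\Theta(Z)\otimes_{\mathcal B}\Theta(Z')\cong\Theta(Z\otimes Z')$. These isomorphisms are associative and unital because composition is. So $\Theta$ is monoidal, and it extends to sums, shifts and summands. By construction,

$(\ast)$ $\Theta$ sends left and right multiplication by $U_j$ on $Z$ to left and right multiplication by $U_j$ on $\Theta(Z)$, respectively.

If $x$ is a left state, so are $x^W$ and $x^E$. The same construction with $M_l=\bigoplus_{m\notin x}M_x$ therefore gives $\Theta_l$.

Symmetric polynomials act equally on the two sides of $Z$. By $(\ast)$, the right action on $\overline\Theta(Z):=\mathcal A\otimes_{\mathcal B_l}\Theta_l(Z)$ therefore factors through $\mathcal A$. Left projectivity and the monoidal structure pass to $\overline\Theta$. ∎

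## 5. Comparison with the crossing bimodules

In this section all coefficients are in $\mathbb F_2$.

### 5.1 What we use from [OS]

The dg algebra $\mathcal B(m,k,\mathcal S)$ is $\mathcal B\otimes\bigwedge[C_j:j\in\mathcal S]$ with $dC_j=U_j$. We put $\mathcal B$ in homological degree 0 and give $C_j$ the (homological, internal) bidegree $(1,2)$. This homological grading differs from the Maslov grading of [OS] by a linear function of the weight, which is zero when $\mathcal S=\emptyset$. As in [M1], we shift the gradings of the bimodules so that the generators $\mathbf S$ have degree zero.

We use the following facts from [OS, §5 and Theorem 6.1].

**(P1)** The generators of $\mathcal P^i$ with right idempotent $I_x$ are as follows.

| Generator | Present when | Left state | Bidegree | $\delta^1_1$ |
|---|---|---|---|---|
| $\mathbf N$ | $i\in x$ | $x$ | $(1,2)$ | $0$ |
| $\mathbf S$ | $i\notin x$ | $x$ | $(0,0)$ | $0$ |
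| $\mathbf W$ | $i\notin x,\ i-1\in x$ | $x^W$ | $(1,1)$ | $\mathsf L_i\otimes\mathbf S$ |
| $\mathbf E$ | $i\notin x,\ i+1\in x$ | $x^E$ | $(1,1)$ | $\mathsf R_{i+1}\otimes\mathbf S$ |

**(P2)** $\mathcal P^i$ is graded by weights, with the weights of inputs permuted by $s$.

**(P3)** $\mathcal N^i$ has the same generators with opposite bidegrees, and is a two-sided homotopy inverse of $\mathcal P^i$.

**(P4)** $\mathcal P^i_{\mathcal S}$ and $\mathcal N^i_{\mathcal S}$ are bimodules over $(\mathcal B(m,k,s\mathcal S),\mathcal B(m,k,\mathcal S))$ with these same generators. Their operations are the $C$-linear extensions of those for $\mathcal S=\emptyset$, plus terms whose output contains fewer $C$'s than their inputs.

Here the *$C$-linear extension* of a multilinear operation $\psi$ is
$$\psi^C(\omega_1a_1,\dots,\omega_\ell a_\ell)=s(\omega_1\cdots\omega_\ell)\,\psi(a_1,\dots,a_\ell),$$
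for $a_t\in\mathcal B$ and monomials $\omega_t$ in the $C_j$.

We use strictly unital DA bimodules and morphisms [LOT]. We write $X$ also for the left dg module underlying a DA bimodule $X$. For $\ell\ge1$, let $\rho_X(a_1,\dots,a_\ell)$ be the left-linear endomorphism given by $\delta^1_{\ell+1}$. A morphism $\phi:X\to Y$ consists of left-linear maps $\phi(a_1,\dots,a_\ell)$ for $\ell\ge0$, and we write $\phi_0$ for the component without inputs. If $D$ is the differential on left-linear maps, then
$$\begin{aligned}(\partial\phi)(a_1,\dots,a_\ell)={}&D\phi(a_1,\dots,a_\ell)+\sum_t\phi(\dots,a_ta_{t+1},\dots)+\sum_t\phi(\dots,da_t,\dots)\\&+\sum_{t<\ell}\rho_Y(a_{t+1},\dots,a_\ell)\,\phi(a_1,\dots,a_t)+\sum_{t>0}\phi(a_{t+1},\dots,a_\ell)\,\rho_X(a_1,\dots,a_t).\end{aligned}$$

A closed morphism $\phi$ is a homotopy equivalence whenever $\phi_0$ is. Indeed, a contraction $h$ of the left module underlying the cone satisfies $\partial h=\mathrm{id}+u$ with $u_0=0$. The closed morphism $\mathrm{id}+u$ is invertible by a geometric series, which is finite on each sequence of inputs. So the identity of the cone is a boundary.

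We regard $\Theta(F_i^{\pm1})$ as DA bimodules with no higher actions.

### 5.2 The case $\mathcal S=\emptyset$

Put $X=\mathcal P^i$ and $Y=\Theta(F_i)$. We follow the principle that an invertible bimodule is determined by its one-sided restriction up to an algebra automorphism (compare [RZ]).

**Step 1: the left modules agree.** Suppose $i\notin x$. By Lemmas 3 and 4,
$$YI_x=\big[\mathcal BI_{x^W}\langle1\rangle\oplus\mathcal BI_{x^E}\langle1\rangle\to\mathcal BI_x\big],$$
with undefined terms omitted. The components of the differential are induced by $1\mapsto1$ and $1\mapsto U_{i+1}$. These maps are $\varphi_{x^W,x}$ and $\varphi_{x^E,x}$, so the components are right multiplication by $\mathsf L_i$ and $\mathsf R_{i+1}$. By (P1), $YI_x\cong XI_x$.

If $i\in x$, then
$$YI_x=\big[\mathcal BI_x\oplus\mathcal BI_x\langle2\rangle\xrightarrow{(1,\,U_{i+1})}\mathcal BI_x\big].$$
Cancelling the identity component leaves $XI_x$. We obtain a bigraded homotopy equivalence $\phi_0:X\to Y$ of left modules that preserves right idempotents.

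**Step 2: the right actions agree up to homotopy.** The bimodule $X$ is invertible by (P3), and $Y$ is invertible because $\Theta$ is monoidal. Applying the corresponding equivalences to the modules $\mathcal BI_x$ shows that
$$\rho_X:\mathcal B^{\mathrm{op}}\to H_*\operatorname{End}_{\mathcal B}(X),\qquad\rho_Y:\mathcal B^{\mathrm{op}}\to H_*\operatorname{End}_{\mathcal B}(Y)\tag{4}$$
are isomorphisms. So there is a graded algebra automorphism $\alpha$ of $\mathcal B$, fixing each $I_x$, with
$$\phi_0\,\rho_X(\alpha(a))\simeq\rho_Y(a)\,\phi_0.$$
We show that $\alpha=\mathrm{id}$. If $f_{x,y}\neq0$, it is the only nonzero element of $I_x\mathcal BI_y$ of its degree, so $\alpha$ fixes it.

On both $R$ and $B_i$ we have
$$zU_i-U_{i+1}z=-(zU_{i+1}-U_iz)=\begin{cases}\mu\Delta(z),&z\in R,\\ \Delta\mu(z),&z\in B_i.\end{cases}\tag{5}$$
It suffices to check this on the generators $1$ and $1\otimes1$. By (5) and $(\ast)$, for every $j$ the map $\rho_Y(U_j)$ is homotopic to left multiplication by $U_{s(j)}$.

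Left multiplication commutes with $\phi_0$. So $\rho_X(\alpha(U_jI_x))$ is the class of left multiplication by $U_{s(j)}$ on $XI_x$. This class has weight $\mathbf 1_{s(j)}$. By (P2) and (4), $\alpha(U_jI_x)$ has weight $\mathbf 1_j$, so it is $0$ or $U_jI_x$. Since $\alpha$ is injective, it fixes $U_jI_x$. The elements $f_{x,y}$ and $U_jI_x$ generate $\mathcal B$, so $\alpha=\mathrm{id}$.

**Step 3: higher coherence.** The complex $\mathcal H=\operatorname{Hom}_{\mathcal B}(X,Y)$ lives in homological degrees $-1,0,1$. By Step 1 and (4), its homology is concentrated in degree 0. Hence
$$D:\mathcal H_1\to\mathcal H_0\ \text{ is injective.}\tag{6}$$
By Step 2 and (6), for each $a\in\mathcal B$ there is a unique $\phi(a)\in\mathcal H_1$ with
$$D\phi(a)=\rho_Y(a)\phi_0+\phi_0\rho_X(a).$$
By uniqueness, $\phi(a)$ is linear in $a$, respects idempotents and internal degree, and vanishes when $a=I_x$. Set all higher components of $\phi$ equal to zero.

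Then $\partial\phi$ vanishes on at most one input. On $\ell$ inputs it takes values in $\mathcal H_{\ell-1}$, so it vanishes for $\ell\ge3$. For $\ell=2$, the equation $\partial^2\phi=0$ says that its values are $D$-cycles in $\mathcal H_1$. They vanish by (6). So $\phi$ is closed, and $\mathcal P^i\simeq\Theta(F_i)$.

By (P3) and uniqueness of inverses, $\mathcal N^i\simeq\Theta(F_i^{-1})$ as well.

### 5.3 Arbitrary orientations

Now let $(X,Y)$ be either $(\mathcal P^i,\Theta(F_i))$ or $(\mathcal N^i,\Theta(F_i^{-1}))$. Let $\phi:X\to Y$ be a homotopy equivalence given by §5.2. In both cases $\mathcal H=\operatorname{Hom}_{\mathcal B}(X,Y)$ lives in degrees $-1,0,1$ and satisfies (6).

Define bimodule endomorphisms $\eta_j$ of $Y$, of bidegree $(1,2)$, as follows. For $j\notin\{i,i+1\}$ put $\eta_j=0$. For $j\in\{i,i+1\}$ put $\eta_j=\Theta(\Delta)$ in the positive case and $\eta_j=\Theta(\mu)$ in the negative case. These are the usual dot-sliding homotopies (compare [GH]). By (5),
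$$(d\eta_j+\eta_jd)(y)=yU_j+U_{s(j)}y,\qquad\eta_j\eta_l=0.$$

The *Koszul extension* of $Y$ is the left dg module
$$Y_{\mathcal S}=\mathcal B(m,k,s\mathcal S)\otimes_{\mathcal B}Y,$$
on which $C_j$, for $j\in\mathcal S$, acts from the right by the operator $C_{s(j)}+\eta_j$. These operators commute with each other and with the existing actions, and they square to zero. The commutator of $C_{s(j)}+\eta_j$ with the differential is right multiplication by $U_j$. So $Y_{\mathcal S}$ is a strict dg bimodule, and its operations have the form described in (P4).

We claim that $\phi^C:X_{\mathcal S}\to Y_{\mathcal S}$ is closed. Put $o=\partial(\phi^C)$. Its values lie in $\mathcal H\otimes\bigwedge[C_j:j\in s\mathcal S]$. No term of $o$ increases the number of $C$'s. The terms that preserve this number add up to $(\partial\phi)^C=0$.

Consider a remaining term. Suppose it has $\ell$ inputs containing $c$ factors $C_j$ in total, and takes its value in $\mathcal H_p\otimes\bigwedge^q$. Then $q<c$, which forces $\ell\ge1$. Since $o$ has homological degree $-1$,
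$$p=\ell-1+c-q\ge\ell.$$
As $p\le1$, we get $\ell=p=1$. So $o$ has only a one-input component, with values in $\mathcal H_1\otimes\bigwedge$.

The equation $\partial o=0$ now gives $D\,o(a)+o(da)=0$. Its component in $\mathcal H_0\otimes\bigwedge$ is $(D_{\mathcal H}\otimes1)\,o(a)=0$. By (6), $o=0$.

Finally, $\phi^C_0$ is obtained from $\phi_0$ by extension of scalars, so it is a homotopy equivalence. Therefore $\phi^C$ is one too. This proves Theorem B. ∎

## 6. Descent: proof of Theorem C

### Part 1

For a left state $x$, let
$$\mathsf C_x=\mathbb C[U_1,\dots,U_m]/\big(h_{v_j(x)+1}(U_1,\dots,U_j):1\le j\le m\big),$$
where $h_b$ is the complete symmetric polynomial. We use two published results.

**(S1)** [Sa1, Sa2]. Let $\mathcal C$ be the category of Soergel modules generated, under the functors $B_i\otimes-$, sums, shifts and summands, by the module of the longest element of $S_k\subset S_m$. The $\mathsf C_x$ are indecomposable objects of $\mathcal C$. Call sums of shifts of the other indecomposables *illicit*. The functors $B_i\otimes-$ preserve illicit objects. The quotient $\overline{\mathcal C}$ by maps factoring through illicit objects is the category of graded projectives in Sartori's subquotient of $\mathcal O$. Under Soergel's functor, his Hecke action by translation functors is given by the $B_i\otimes-$, up to grading shift.

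**(S2)** [LM, Theorem 1.1 and its proof]. Sending $U^af_{x,y}$ to the map $1\mapsto U^{a+(v(y)-v(x))_+}$ gives an isomorphism
$$\mathbb C\otimes I_x\mathcal AI_y\cong\operatorname{Hom}_{\overline{\mathcal C}}(\mathsf C_x,\mathsf C_y).$$
(Arrows in [LM] point the other way. The conventions differ by the anti-involution $f_{x,y}\mapsto f_{y,x}$.)

For an $\tilde R$-module $N$, define its *reduction* $\overline N=\mathbb C\otimes N/(e_b^0:b\ge1)N$. Reduction commutes with $Z\otimes_R-$.

Let $v$ be admissible with $v_m=0$. Setting $\varepsilon_b=0$ in (3) gives
$$\overline{M(v)}=\mathbb C[U_1,\dots,U_m]/\big(h_{v_j+1}(U_1,\dots,U_j):1\le j\le m\big).$$
In particular $\overline{M_x}=\mathsf C_x$. These graded cyclic modules are indecomposable. For the lexicographic order with $U_m>\dots>U_1$, the annihilator has initial ideal $(U_j^{v_j+1})_j$. So different sequences $v$ give non-isomorphic modules.

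For a left state $x$, a summand $M(v)$ in Lemma 3 reduces to a summand of $B_i\otimes\mathsf C_x$, hence to an object of $\mathcal C$. If $v$ is not a state sequence, this object is not a shift of any $\mathsf C_y$, so it is illicit. By induction on the length of a product $Z$ of the $B_i$, we obtain a decomposition of $\tilde R$-modules
$$Z\otimes M_l=N\oplus N'.$$
Here $N$ is a sum of shifts of modules $M_y$ for left states $y$, the module $N'$ is zero in $\mathcal Q$, and $\overline{N'}$ is illicit.

The summand $N'$ contributes no morphisms in either quotient category. On $N$ we apply Proposition 5 and (S2). Thus reduction induces a well-defined isomorphism
$$\mathbb C\otimes\overline\Theta(Z)\cong\operatorname{Hom}_{\overline{\mathcal C}}\big(\overline{M_l},\,Z\otimes\overline{M_l}\big).$$
Reduction is a functor commuting with $Z\otimes-$, so this is a bimodule isomorphism that is natural and monoidal in $Z$. By (S1), the right side represents Sartori's action.

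### Part 2

In $\mathcal P^i$, $\mathcal N^i$ and $\Theta(F_i^{\pm1})$, if the right idempotent of a generator is a left state, then so is its left idempotent. We may therefore restrict bimodules, morphisms and homotopies to these generators and to inputs from $\mathcal B_l$. Theorem B then gives
$$\mathcal P^i_l\simeq\Theta_l(F_i),\qquad\mathcal N^i_l\simeq\Theta_l(F_i^{-1}).$$
Now induce along $\pi$. By the definition of $\overline\Theta$,
$${}^\pi\mathrm{Induct}\,\Theta_l(F_i^{\pm1})=\mathrm{Rest}_\pi\overline\Theta(F_i^{\pm1}).$$

### Part 3

Let $k=1$, work over $\mathbb F_2$, and identify $\mathcal A$ with the Khovanov–Seidel algebra by [M1, Theorem 1.1]. Put $e=I_{\{i\}}$. Then $e\mathcal A$ has basis $e,\ U_{i+1}e,\ \mathsf L_i,\ \mathsf R_{i+1}$, with the last omitted if $i=m-1$.

Let $\xi\in e\,\overline\Theta(B_i)\,e$ be the class of $1\mapsto1\otimes1$. As $b$ runs through the basis above, the elements $\xi b$ are exactly the inclusions of the summands in Lemma 3 that survive in $\mathcal Q$. So
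$$\mathcal Ae\otimes e\mathcal A\to\overline\Theta(B_i),\qquad a\otimes b\mapsto a\xi b,$$
is a bimodule isomorphism. Since $\overline\Theta(\mu)(\xi)=e$, it identifies $\overline\Theta(F_i)$ with the Khovanov–Seidel complex $[\mathcal Ae\otimes e\mathcal A\to\mathcal A]$. Their complex for $\sigma_i^{-1}$ is homotopy inverse to this one [KS], so it is homotopy equivalent to $\overline\Theta(F_i^{-1})$. ∎

The gradings of [M1] are also recovered. On an element with left state $x$ and right state $y$, the "bottom grading" used there is $\frac12(\deg+|v(x)|-|v(y)|)$, and our equivalences preserve it.

## 7. Proof of Corollary D

By Theorems A and B, the Ozsváth–Szabó bimodule of a braid word is homotopy equivalent to the image of its Rouquier complex under $\Theta\otimes\mathbb F_2$. Braid cobordisms induce maps of integral Rouquier complexes, functorially up to homotopy and sign ([KT, §3.3]; see also [EK]). Applying $\Theta$ and reducing mod 2 proves the first assertion.

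For the second, let $k\ge1$. Define a non-unital $R$-algebra map $\psi:\mathcal B(m,k)\to\mathcal B(m,k-1)$ by
$$\psi(f_{x,y})=\begin{cases}f_{x\setminus0,\,y\setminus0},&0\in x\cap y,\\0,&\text{otherwise.}\end{cases}$$
Let $\mathbf F=\mathcal B(m,k-1)\psi(1)$, with right action through $\psi$. This is the untruncated form of the bimodule $\mathbf F$ of [LM]. The map $\psi$ respects the relations in (1), because $G_{r+1}(x\setminus0)=G_r(x)$ when $0\in x$. Its multiplicativity follows from the next paragraph.

The functor $N\mapsto N/e_k^0N$ commutes with $Z\otimes_R-$. It sends $M(v)$ to $M(v')$, where $v'$ is obtained by changing $v_0$ to $k-1$. The sequence $v'$ is admissible for $k-1$. It is a state sequence exactly when $v=v(x)$ with $0\in x$, and then $v'=v(x\setminus0)$. By Lemma 4, on maps between the $M_x$ this functor induces $\psi$ in the quotient category for $k-1$.

By Lemma 3, each $Z\otimes M_x$ is a sum of shifts of modules $M_y$ and of modules $Z'\otimes M(u)$ with $u$ not a state sequence. The images of the latter vanish in the quotient category for $k-1$, by Lemmas 4 and 6. So the functor descends to the categories $\mathcal M$, where it corresponds to $\mathbf F\otimes-$. This gives isomorphisms
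$$\mathbf F\otimes\Theta(Z)\cong\Theta(Z)\otimes\mathbf F$$
over $\mathbb Z$, natural in $Z$. Applying them to $F_i^{\pm1}$ and using Theorem B yields
$$\mathbf F\boxtimes\mathcal P^i\simeq\mathcal P^i\boxtimes\mathbf F,\qquad\mathbf F\boxtimes\mathcal N^i\simeq\mathcal N^i\boxtimes\mathbf F.$$
This proves the second assertion. ∎
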